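\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Nb}{\mathcal{N}}


\begin{document}
\title{Twins of Tiling Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Two tiling systems are twins if they have the same entropy and if, for every
nonzero group of periods, their periodic tilings form conjugate systems.

We prove that every nontrivial strongly irreducible tiling system of the plane
has infinitely many nonconjugate strongly irreducible twins, that no algorithm
recognizes it among them, and that conjugacy of these twins is a universal
recursively enumerable equivalence relation. The same holds in higher
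dimensions for systems with a fully periodic tiling. The full shift on $q\geq 3$
tiles cannot be recognized even among its twins that have a safe tile.
\end{abstract}
\keywords{tilings, conjugacy, periodic points, undecidability.}
\maketitle

\section{Introduction}

A tiling system, or shift of finite type, describes the colorings of $\ZZ^d$
that obey finitely many local rules. Two basic problems are to decide when one
system embeds in another, and when two systems are conjugate. The first
invariants to look at are the entropy and the periodic points. This was the
motivation of Jeandel and Vanier when they characterized the slopes of
periodicity of tilings \cite{Slopes}.

In dimension one this approach works well for mixing systems. Krieger's theorem
\cite{Krieger} says that entropy and periodic points decide proper embeddings.
According to a very recent preprint \cite{Mixing}, conjugacy is decidable, and a
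mixing system that is shift equivalent to a full shift is conjugate to it.

In dimension $d\geq2$ both problems are undecidable, for the simple reason that
emptiness is \cite{Berger}. Jeandel and Vanier \cite{Hardness} showed that
conjugacy to any fixed system $Y$ is $\Sigma^0_1$-complete, by adding to $Y$ a
disjoint component that may or may not be empty. They asked whether conjugacy
becomes decidable for systems with a recursive language. For $d\geq3$, a
negative answer can be drawn from the work of Jalonen and Kari on reversible
cellular automata \cite{JK}, but space-time diagrams are very rigid systems.

The interesting case is that of systems with a strong mixing property, where
the usual pathologies disappear. A \emph{strongly irreducible} system has a
recursive language and a computable entropy \cite{HM}, and for $d=2$ its
periodic points are dense \cite{Lightwood}. The systems with a \emph{safe tile}
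are tamer still. They belong to the class of systems with the map extension
property \cite{Mey,PS}, which for $d=1$ is the class of mixing systems, and to
which Meyerovitch \cite{Mey} extended Krieger's theorem. His criterion compares
entropies and periodic subsystems, and is stated in terms of conjugacy
whenever the entropies agree. This leaves two questions about these
well-behaved systems:
\begin{itemize}
 \item Is any of them, for instance a full shift, determined by its entropy and
 its periodic subsystems?
 \item Can conjugacy and embedding be decided?
\end{itemize}

We answer both in the negative. Call $X$ a \emph{twin} of $Y$ if they have the
same entropy and if, for every nonzero subgroup $\Lambda$ of $\ZZ^d$, the
$\Lambda$-periodic tilings of $X$ and those of $Y$ form conjugate systems. Twins
have the same slopes, the same periods and the same numbers of periodic points.

\begin{theorem}\label{thm:main}
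Let $d\geq2$, and let $Y$ be a strongly irreducible tiling system on $\ZZ^d$
with more than one tiling. If $d\geq 3$, assume that $Y$ has a fully periodic
tiling.
\begin{enumerate}
 \item From a Turing machine $M$ one can compute a strongly irreducible twin of
 $Y$ that is conjugate to $Y$ if $M$ halts, and does not even embed in $Y$
 otherwise.
 \item For every recursively enumerable equivalence relation $R$ on $\NN$, there
 is a computable sequence $(X_n)$ of strongly irreducible twins of $Y$ such that
 $X_n$ is conjugate to $X_{n'}$ if and only if $n\,R\,n'$.
\end{enumerate}
\end{theorem}

For example, the isomorphism relation on finitely presented groups, and the
conjugacy relation on arbitrary tiling systems, both reduce to conjugacy on the
strongly irreducible twins of $\{0,1\}^{\ZZ^2}$. For full shifts on more tiles
we can also obtain a safe tile.

\begin{theorem}\label{thm:full}
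Let $d\geq2$ and $q\geq3$. From a Turing machine $M$ one can compute a twin $Z$
of the full shift on $q$ tiles, such that $Z$ has a safe tile and:
\begin{itemize}
 \item if $M$ halts, $Z$ is conjugate to this full shift;
 \item otherwise, $Z$ neither embeds in it nor is a factor of it.
\end{itemize}
On the other hand, it is decidable whether a system with a safe tile is
conjugate to the full shift on two tiles.
\end{theorem}

The idea is as follows. We let the tilings of $Y$ carry, without any constraint,
the tiles of an auxiliary system $\tau$ and some bits on the edges of a lattice.
Wherever the rules of $\tau$ happen to be respected, we impose one parity
equation on the bits and offer one new free bit in exchange. A local map can undo
this exchange if an error of $\tau$ is always nearby. When $\tau$ is aperiodic,
this is the case for each fixed period, but not for all tilings at once. Two
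classical ideas enter here: interchangeable markers, which go back to Hedlund
\cite{Hedlund}, and parity equations on a graph, as used by Tseitin
\cite{Tseitin} and by Cai, F\"urer and Immerman \cite{CFI}.

Section~\ref{S:def} contains the definitions and the known results that we use.
The twins are built in Section~\ref{S:twins}. The two theorems are then proved in
Sections~\ref{S:main} and~\ref{S:full}.

\section{Definitions}\label{S:def}
\subsection{Tilings}

Distances in $\ZZ^d$ are taken in the sup norm, $B_r=[-r,r]^d\cap\ZZ^d$, and
$e_1,\dots,e_d$ is the standard basis. A \emph{tiling system} $\tau$ consists of
a finite set $T$ of tiles, a \emph{radius} $\rho\geq1$, and a set of forbidden
patterns with supports in $B_\rho$. Its \emph{tilings} are the maps
$\ZZ^d\to T$ in which no forbidden pattern appears. We use capital letters for
systems identified with their sets of tilings. A \emph{full shift} has no
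forbidden pattern.

A \emph{block map} is a continuous map that commutes with the shifts. It is an
\emph{embedding}, a \emph{factor map} or a \emph{conjugacy} if it is
respectively injective, surjective or bijective. We write $X\cong Y$ for
conjugacy. The \emph{entropy} $h(X)$ is the limit of $|B_n|^{-1}\log N_n$, where
$N_n$ counts the patterns on $B_n$ that appear in $X$. A closed invariant proper
subset of the full shift on $q$ tiles has entropy less than $\log q$.

A system $Y$ is \emph{strongly irreducible} with gap $g$ if, for all
$y,y'\in Y$ and all $E,F\subseteq\ZZ^d$ at distance more than $g$, some tiling of
$Y$ agrees with $y$ on $E$ and with $y'$ on $F$. A tile $0$ is \emph{safe} if
writing $0$ on any set of cells of a tiling gives a tiling. This is the case
when $0$ occurs in no forbidden pattern. A system with a safe tile is strongly
irreducible, and a pattern appears in it if and only if padding the pattern with
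$0$ gives a tiling.

\subsection{Periodicity}

For a subgroup $\Lambda\leq\ZZ^d$, let $X^\Lambda$ be the set of tilings of $X$
that have every vector of $\Lambda$ as a period. A tiling is \emph{fully
periodic} (\emph{biperiodic} if $d=2$) if its periods form a subgroup of finite
index. A nonempty strongly irreducible planar system has a biperiodic tiling
\cite{Lightwood}, so the system $Y$ of Theorem~\ref{thm:main} has a fully
periodic tiling in all cases.

Our auxiliary systems will be built in the plane and then lifted. For a planar
system $\tau$, its \emph{lift} $\hat\tau$ to $\ZZ^d$ has one layer for each pair
$i<j$. This layer carries a tiling of $\tau$ in the coordinates $i,j$, and is
constant in the other directions. The tiles of $\hat\tau$ depend only on the
tiles of $\tau$, and its tilings only on the tilings of $\tau$. Moreover:
\begin{itemize}
 \item if $\tau$ has a biperiodic tiling, $\hat\tau$ has a fully periodic one;
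 \item otherwise, no tiling of $\hat\tau$ has a nonzero period.
\end{itemize}
Indeed, a nonzero period projects to a nonzero period of some layer. By the
pigeonhole principle, a planar system that has a tiling with a nonzero period
also has a biperiodic one.

\subsection{Computability}\label{S:comp}

We use Kleene's recursion theorem and the following facts.
\begin{itemize}
 \item From a Turing machine $M$ one can compute a set of Wang tiles $\beta(M)$
 that has no biperiodic tiling, and has no tiling at all if and only if $M$
 halts \cite{Berger}.
 \item The pairs of conjugate systems are recursively enumerable, and so are the
 pairs $(X,Y)$ such that $X$ embeds in $Y$ \cite{Hardness}.
 \item An equivalence relation $\sim$ on $\NN$ is \emph{precomplete} if for each
 partial computable $\varphi$ there is a total computable $f$ such that
 $f(n)\sim\varphi(n)$ whenever $\varphi(n)$ is defined. There exist recursively
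 enumerable precomplete relations with more than one class. Each of them is
 \emph{universal}: for every recursively enumerable equivalence relation $R$
 there is a computable $f$ with $n\,R\,n'\iff f(n)\sim f(n')$
 (see \cite{BS} and the survey \cite{ABS}).
\end{itemize}
Note that an equivalence relation containing a precomplete one is itself
precomplete.

\section{Aperiodic tiling systems give twins}\label{S:twins}

A \emph{marker system} for $Y$ consists of an integer $m\geq1$, sets
$0\in K\subseteq W\subseteq B_m$, and finitely many distinct patterns on $W$,
the \emph{markers}. They all agree on $W\setminus K$, and they are indexed by
\emph{labels}. We require that:
\begin{itemize}
 \item[(M1)] if markers appear in $y\in Y$ at positions $u\neq v$, then
 $(u+K)\cap(v+W)=\emptyset$;
 \item[(M2)] replacing one occurrence of a marker in $y\in Y$ by another marker
 gives a tiling of $Y$;
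 \item[(M3)] some $m\ZZ^d$-periodic tiling of $Y$ has a marker at $0$.
\end{itemize}
By (M1), such a replacement leaves the other markers intact. It creates no new
one either: by (M1) in the new tiling, a marker at another position avoids the
modified cells, so it was already there. Passing to the limit, we may therefore
\emph{relabel any set of markers} of a tiling, and the set of positions of the
markers does not change.

\begin{lemma}\label{lem:markers}
Let $Y$ be as in Theorem~\ref{thm:main}. From $Q\geq1$ one can compute a marker
system for $Y$ with $Q$ labels.
\end{lemma}
\begin{proof}
Fix an $N\ZZ^d$-periodic tiling $p\in Y$. Some tiling differs from $p$ at some
cell, so by strong irreducibility there is $p'\in Y$ that differs from $p$ on a
finite nonempty set. Fix a positive multiple $n$ of $N$, at least the radius of
$Y$, such that $p'=p$ outside $B_n$. These choices do not depend on $Q$.

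Call a cell $v$ \emph{bad} in $y$ if $y(v)\neq y(v+Ne_i)$ for some $i$. The set
$\Delta$ of bad cells of $p'$ is nonempty and contained in $B_{2n}$. For
$A\subseteq 10n\ZZ^d$, let $p[A]$ be obtained from $p$ by writing a copy of
$p'|_{B_n}$ around each point of $A$. It is a tiling of $Y$, and its set of bad
cells is $A+\Delta$.

Put $s=10nQ$, $K=B_{s+n}$, $W=B_{10s}$ and $m=30s$. The markers are the
restrictions to $W$ of the tilings $p[A_j]$, where
\[ A_j=\{-2s,2s\}^d\cup\{10nj\,e_1\},\qquad 1\leq j\leq Q. \]
Property (M2) holds because a forbidden pattern meeting $K$ would lie in $W$.
The tiling $p[A_1+m\ZZ^d]$ gives (M3).

For (M1), note that a marker at $v$ determines which cells within distance
$9.5s$ of $v$ are bad. They form the set $v+A_j+\Delta$, which lies within $2.2s$
of $v$. Suppose that there are markers at $u$ and $v$, and that $u+K$ meets
$v+W$. Then $\|u-v\|\leq 11.1s$, so some point of $u+\{-2s,2s\}^d$ is within
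$9.1s$ of $v$. Hence a bad cell of the first marker is within $9.3s$ of $v$, and
it is a bad cell of the second marker. This gives $\|u-v\|\leq4.4s$. Now all the
bad cells of either marker are within $6.6s$ of the position of the other, so the
two markers have the same bad cells. The lexicographically least one is
$u-(2s,\dots,2s)+\min\Delta$, and also $v-(2s,\dots,2s)+\min\Delta$. Thus $u=v$.
\end{proof}

We now give the main construction. Let $\tau$ be a tiling system on $\ZZ^d$ with
tiles $T$ and radius $\rho$. Take a marker system for $Y$ whose labels are the
elements of $T\times\FF^d$, called \emph{data} labels, together with at least one
\emph{spare} label. The system $X_\tau$ has two components.

\begin{description}
\item[Component $y$] This is a tiling of $Y$. A data marker at $v$ holds a tile
$t(v)\in T$ and bits $\gamma_1(v),\dots,\gamma_d(v)$. We think of $\gamma_i(v)$
as written on the edge from $v$ to $v+me_i$.

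A position $v$ is \emph{active} if there is a data marker at every point of
$v+mB_\rho$, and the pattern $w\mapsto t(v+mw)$ on $B_\rho$ contains no forbidden
pattern of $\tau$. Activity does not depend on the bits. At each active position
we require that
\[ \partial\gamma(v):=\sum_{i=1}^d\bigl(\gamma_i(v)+\gamma_i(v-me_i)\bigr)=0
\quad\text{in }\FF. \]
\item[Component $k$] This is one bit per cell. It is free at the active positions,
and must be $0$ everywhere else.
\end{description}
These rules are local, and they are computable from $\tau$ and the marker system.

\begin{lemma}\label{lem:si}
If $Y$ is strongly irreducible, so is $X_\tau$. Moreover $h(X_\tau)=h(Y)$.
\end{lemma}
\begin{proof}
Let $g$ be a gap for $Y$. Take $(y,k),(y',k')\in X_\tau$, and sets $E,F$ at
distance more than $g+6m\rho$. Choose a tiling of $Y$ that agrees with $y$ on
$E+B_{3m\rho}$ and with $y'$ on $F+B_{3m\rho}$. Give a spare label to each of its
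markers at distance more than $m\rho$ from $E\cup F$. This changes no cell of
$E\cup F$. As second component take $k$ on $E$, $k'$ on $F$, and $0$ elsewhere.

A position $v$ that is active in the result is within $m\rho$ of $E$, say. The
markers on $v+mB_\rho$ were not relabelled, and they lie inside $E+B_{3m\rho}$.
So they are those of $y$, and $\partial\gamma(v)=0$. If $v\in E$ and $k(v)=1$,
then $v$ is active in $y$ and the markers on $v+mB_\rho$ have been kept, so $v$
is still active. The same goes for $F$. The result is therefore in $X_\tau$.

For the entropy, let $\phi:X_\tau\to Y$ be the block map that replaces
$\gamma_1(v)$ by $k(v)$ at each active $v$ and erases the second component. The
image determines everything except the bits $\gamma_1$ at active positions. For
those, the equation at $v$ expresses $\gamma_1(v)$ in terms of $\gamma_1(v-me_1)$
and of known bits. These equations can be solved one after the other along each
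line $v+m\ZZ e_1$, so $\phi$ is onto and $h(X_\tau)\geq h(Y)$. Furthermore
$x|_{B_n}$ is determined by $\phi(x)|_{B_{n+O(1)}}$ and one initial bit for each
of $O(n^{d-1})$ lines. Hence $h(X_\tau)\leq h(Y)$.
\end{proof}

The next lemma shows that only the tilings of $\tau$ matter, and not the rules
that define them.

\begin{lemma}\label{lem:rules}
Fix the tiles $T$ and the marker system. Let $\Lambda\leq\ZZ^d$ be any subgroup,
possibly zero. If two systems $\tau,\tau'$ on $T$ have the same
$\Lambda$-periodic tilings, then $X_\tau^\Lambda\cong X_{\tau'}^\Lambda$. In
particular:
\begin{itemize}
 \item if $\tau$ has no tiling, then $X_\tau\cong Y$;
 \item if no tiling of $\tau$ has a nonzero period, then $X_\tau$ is a twin of
 $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
We may compare both systems to the one that has the larger radius and the
forbidden patterns of both. So we may assume that $\tau'$ has at least the radius
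and the forbidden patterns of $\tau$. In each $y\in Y$, the sets $A$ and $A'$ of
positions active for $\tau$ and $\tau'$ then satisfy $A'\subseteq A$. In what
follows, paths have steps $\pm me_i$.

There is a bound $L$ such that, in every $y\in Y^\Lambda$, every
$v\in A\setminus A'$ is joined to a position outside $A$ by a path of length at
most $L$. Otherwise, by compactness, some $y\in Y^\Lambda$ would have
$m\ZZ^d\subseteq A$ and $0\notin A'$. Then $w\mapsto t(mw)$ would be a
$\Lambda$-periodic tiling of $\tau$ and not of $\tau'$.

For $v\in A\setminus A'$, consider the shortest paths from $v$ to the complement
of $A$, and take the one whose sequence of steps is lexicographically first. Each
of its edges has an endpoint in $A$, so it joins two data markers and carries a
bit. Let $\delta_v$ be the assignment of bits equal to $1$ on these edges and to
$0$ on the others. On the set $A$, the function $\partial\delta_v$ is the
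indicator of $v$.

We define two maps, which keep the positions of the markers, the spare labels and
the tiles $t$, and hence keep $A$, $A'$ and the paths:
\begin{align*}
 \Phi(\gamma,k)&=\Bigl(\gamma+\sum_{v\in A\setminus A'}k(v)\,\delta_v,\ \
   k\cdot 1_{A'}\Bigr),\\
 \Psi(\gamma',k')&=\Bigl(\gamma'+\sum_{v\in A\setminus A'}\partial\gamma'(v)\,\delta_v,\ \
   k'+\partial\gamma'\cdot 1_{A\setminus A'}\Bigr).
\end{align*}
They are block maps on $\Lambda$-periodic tilings, because the paths have length
at most $L$. If $\partial\gamma=0$ on $A$, the new bits $\gamma'$ given by $\Phi$
satisfy $\partial\gamma'=0$ on $A'$ and $\partial\gamma'=k$ on $A\setminus A'$.
If $\partial\gamma'=0$ on $A'$, the new bits $\gamma$ given by $\Psi$ satisfy
$\partial\gamma=0$ on all of $A$. It follows that $\Phi$ and $\Psi$ are mutually
inverse maps between $X_\tau^\Lambda$ and $X_{\tau'}^\Lambda$.

For the last two claims, let $\tau'$ forbid every tile, so that
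$X_{\tau'}=Y\times\{0\}$, and use Lemma~\ref{lem:si} for the entropy.
\end{proof}

\begin{lemma}\label{lem:count}
If $\tau$ has a fully periodic tiling, then $|X_\tau^\Lambda|>|Y^\Lambda|$ for
some $\Lambda$ of finite index.
\end{lemma}
\begin{proof}
Let $\Lambda_0$ be the group of periods of this tiling, and $\Lambda=m\Lambda_0$.
Divide $Y^\Lambda$ into classes of tilings that differ only by their bits. Each
class is a vector space $V$ over $\FF$. If $A$ is its set of active positions
modulo $\Lambda$, then $\partial:V\to\FF^A$ is linear. The number of elements of
$X_\tau^\Lambda$ whose first component is in the class is
\[ |\ker\partial|\cdot2^{|A|}\geq|V|, \]
with equality only if $\partial$ is onto. By (M3), there is a class in which all
of $m\ZZ^d$ is active. In this class the sum of $\partial\gamma(v)$ over
$v\in m\ZZ^d/\Lambda$ counts each bit twice, so $\partial$ is not onto.
\end{proof}

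\section{Conjugacy of twins is undecidable}\label{S:main}

For a general $Y$, we have no invariant at hand that separates $X_\tau$ from $Y$
when $\tau$ is aperiodic. Instead, we will let $\tau$ search for a conjugacy, and
acquire a periodic tiling if it finds one. For this we enclose computations in
squares over an aperiodic background. This device goes back to Gurevich and
Koryakov \cite{GK}, and our version is close to the one in \cite{Slopes}.

In the next lemma, a machine has a one-sided tape, with an infinite input
$z\in\{0,1\}^\NN$ on a read-only track. It may accept, reject, or run forever.

\begin{lemma}\label{lem:grid}
Let $\beta$ be a set of Wang tiles with no biperiodic tiling, and let $P$ be a
machine. From $\beta$ and $P$ one can compute a sequence of planar systems
$\tau_n$, all on the same tiles, with the following properties. Each tiling of
$\tau_n$ is either \emph{gridded} or \emph{sparse}, and:
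\begin{itemize}
 \item[(a)] If $\tau_n$ has a gridded tiling, then it has a biperiodic tiling and
 $P$ accepts some $z$ with $z_n=1$.
 \item[(b)] If $\beta$ tiles the plane and $P$ accepts some $z$ with $z_n=1$, then
 $\tau_n$ has a gridded tiling.
 \item[(c)] No sparse tiling is biperiodic. If $\beta$ has no tiling, there is no
 sparse tiling.
 \item[(d)] If $P$ rejects every $z$ with $z_n\neq z_{n'}$, then $\tau_n$ and
 $\tau_{n'}$ have the same sparse tilings.
\end{itemize}
\end{lemma}
\begin{proof}
There are three components, which do not depend on $n$, and one rule that does.
\begin{description}
\item[Component $C$] Three bits, copied respectively along the rows, the columns
and the diagonals of direction $(1,1)$, select some of these lines. The cells on
selected rows or columns are \emph{black} and the others are \emph{white}. A
\emph{cross} is a cell on both a selected row and a selected column. The rules
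are:
\begin{itemize}
 \item if two of the three lines through a cell are selected, so is the third;
 \item a horizontal segment joining two selected columns meets a selected
 diagonal, and so does a vertical segment joining two selected rows.
\end{itemize}
The second rule is enforced by one more bit along each row, which records whether
a selected column has been met since the last selected diagonal, and likewise
along each column.

Let $V$, $H$ and $D$ be the sets of values of $x$, $y$ and $y-x$ on the selected
columns, rows and diagonals. If $|V|\geq2$, there is some $c\in D$. The first
rule gives $H=V+c$, $D=H-V$ and $V+V-V\subseteq V$. So $V$, $H$ and $D$ are cosets
of the same nonzero subgroup of $\ZZ$, and the black cells form a square grid. The
case $|H|\geq2$ is symmetric. We call these tilings gridded. The others, which
have at most one black row and one black column, are sparse.

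\item[Component $B$] Each white cell carries a tile of $\beta$, and adjacent white
cells must match.

\item[Component $P$] The white cells carry a space-time diagram of $P$, with time
going up. The cells just above a black row hold arbitrary input bits and a blank
work tape. Among them, exactly those at the immediate north-east of a cross hold a
head, which is in the initial state. No head enters or leaves through a black
cell. The rejecting state is forbidden. An accepting head stays in place, and a
head just below a black row must be accepting.

\item[Rule $n$] If $(x,y)$ is a cross, the cells $(x+1+i,y+1)$ for
$0\leq i\leq n$ are white, and the last of them holds the input bit $1$.
\end{description}

In a gridded tiling, each square contains an accepting computation on a prefix of
an input with $z_n=1$. Component $C$ is biperiodic, and no rule of the other
components links two squares. So we can copy one square into all the others, which
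proves (a). Conversely, an accepting computation fits in any large enough square,
and a tiling of $\beta$ fills its background. This proves (b).

A biperiodic sparse tiling would have no black cell, and so would give a biperiodic
tiling of $\beta$. Every sparse tiling contains a quadrant tiled by $\beta$. By
compactness, this proves (c).

Finally, take a sparse tiling of $\tau_n$. If it has no cross, it satisfies rule
$n'$. If it has one, the quadrant to its north-east is white, and contains the
whole run of $P$ on some $z$ with $z_n=1$. This run does not reject, so
$z_{n'}=1$ and rule $n'$ holds. By symmetry, this proves (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\beta$ and $P$, let $\tau_n$ be as in Lemma~\ref{lem:grid}, and put
$X_n=X_{\hat\tau_n}$. The lifts $\hat\tau_n$ have the same tiles, so we use for all
of them the same marker system, given by Lemma~\ref{lem:markers} with one spare
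label. The system $X_n$ is strongly irreducible, and computable from $\beta$, $P$
and $n$. By the recursion theorem, the program of $P$ may therefore refer to the
systems $X_n$. By (c) and Lemma~\ref{lem:rules}, $X_n$ is a twin of $Y$ whenever
$\tau_n$ has no gridded tiling.

\begin{description}
\item[(1) $Y$ cannot be recognized]
Let $\beta=\beta(M)$. The machine $P$ ignores its input, searches for an embedding
of $X_0$ in $Y$, and accepts if it finds one.

Suppose that $\tau_0$ has a gridded tiling. By (a), $P$ accepts, so $X_0$ embeds in
$Y$. By (a) again, $\hat\tau_0$ has a fully periodic tiling, so
Lemma~\ref{lem:count} rules out such an embedding. Hence $\tau_0$ has no gridded
tiling, and $X_0$ is a twin of $Y$.

If $M$ halts, $\beta$ has no tiling. By (c), $\tau_0$ has none either, and
$X_0\cong Y$ by Lemma~\ref{lem:rules}. If $M$ does not halt, $\beta$ tiles the
plane. By (b), $P$ does not accept, so $X_0$ does not embed in $Y$.

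\item[(2) Conjugacy is universal]
Let $\beta$ be an aperiodic set of Wang tiles that tiles the plane. Let $\sim$ be a
recursively enumerable precomplete relation, with two elements $a\not\sim b$. On
input $z$, the machine $P$ first rejects unless $z_a=0$ and $z_b=1$. It then runs
two searches in parallel:
\begin{itemize}
 \item it rejects if it finds $n\sim n'$ with $z_n\neq z_{n'}$;
 \item it accepts if it finds a conjugacy between $X_a$ and $X_b$.
\end{itemize}
No input with $z_a=1$ is accepted, so $\tau_a$ has no gridded tiling and $X_a$ is a
twin of $Y$. Suppose that $X_a\cong X_b$. Then $P$ accepts the indicator function
of the class of $b$. By (b) and (a), $\tau_b$ has a biperiodic tiling.
Lemma~\ref{lem:count} then gives $|X_b^\Lambda|>|Y^\Lambda|=|X_a^\Lambda|$ for some
$\Lambda$, a contradiction.

So $X_a\not\cong X_b$, and $P$ accepts no input. Thus no $\tau_n$ has a gridded
tiling, and every $X_n$ is a twin of $Y$. If $n\sim n'$, then $\tau_n$ and
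$\tau_{n'}$ have the same tilings by (d), and $X_n\cong X_{n'}$ by
Lemma~\ref{lem:rules}. The relation $\{(n,n')\mid X_n\cong X_{n'}\}$ is therefore
recursively enumerable, has more than one class, and is precomplete since it
contains $\sim$. Hence it is universal. \qedhere
\end{description}
\end{proof}

\section{The full shift cannot be recognized}\label{S:full}

In this section $Y$ is the full shift on $q$ tiles. We use \emph{cubic} marker
systems, that is, those with $K=W=[0,m-1]^d$. For them (M2) and (M3) are automatic,
and (M1) says that two markers never overlap.

\begin{lemma}\label{lem:cubic}
From $Q\geq2$ one can compute a cubic marker system with $Q$ labels whose markers
use only two given tiles, written $1$ and $2$.
\end{lemma}
\begin{proof}
Let $m=Q+4$ and $u_j=1\,1\,2^j\,1\,2^{Q+1-j}$ for $1\leq j\leq Q$. These words end
with $2$ and contain $11$ only at their beginning, so they do not overlap. They are
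the markers in dimension one. The $j$-th marker in dimension $i+1$ is a stack of
copies of the first two markers in dimension $i$, in the order spelled by $u_j$.
Suppose that two such stacks overlap with a nonzero offset. If one of the first $i$
coordinates of the offset is nonzero, two markers in dimension $i$ overlap.
Otherwise two of the words overlap. Both are impossible.
\end{proof}

For the full shift, we can exhibit what separates $X_\tau$ from $Y$: the parity of
the bits on the boundary of a cube has an influence on its center, however large
the cube is.

We need the theorem of Lanford and Ruelle in the following form (see \cite{BuSt}).
Let $\mu$ be a measure of maximal entropy of a tiling system $X$ of radius $r$. Let
$D$ be a finite set, and let $F=(D+B_{2r})\setminus D$ be its \emph{frame}. Then two
patterns on $D\cup F$ that appear in $X$ and agree on $F$ have the same measure.

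\begin{lemma}\label{lem:factor}
Let $X_\tau$ be built from a cubic marker system for the full shift $Y$. If $\tau$
has a tiling, then $X_\tau$ is not a factor of $Y$ and does not embed in $Y$.
\end{lemma}
\begin{proof}
Since $h(X_\tau)=\log q$, an embedding in $Y$ would be a conjugacy. So it is enough
to rule out a factor map $\pi:Y\to X_\tau$.

Let $\lambda$ be the uniform Bernoulli measure on $Y$, and $\mu=\pi_*\lambda$. A
measure of maximal entropy of $X_\tau$ lifts to an invariant measure on $Y$ of
entropy at least $\log q$, which can only be $\lambda$. So $\mu$ has maximal entropy.
Since $\pi$ is onto, $\mu$ has full support. Since $\pi$ is a block map, events that
depend on sufficiently distant sets of cells are independent for $\mu$.

Let $x^0\in X_\tau$ have a data marker at each point of $m\ZZ^d$, with tiles that
form a tiling of $\tau$, and with $\gamma=0$ and $k=0$. Fix a large $n$. Let $S=mB_n$
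and $D=S+K$. Let $x^1$ be obtained from $x^0$ by setting $\gamma_1(-mje_1)=1$ for all
$j>n$. These bits are stored outside $D$, and their edges form a ray that ends at the
point $a=-mne_1$ of $S$. For $i=0,1$, let $G_i$ be the finite set of tilings of
$X_\tau$ that agree with $x^i$ outside $D$.

Let $\Gamma$ be the connected graph formed by the edges $\{v,v+me_j\}$ with $v\in S$
and $1\leq j\leq d$. Let $G_i'\subseteq G_i$ consist of the tilings in which some
vertex of $\Gamma$ is not active. We make two observations.
\begin{itemize}
 \item \emph{There is a bijection from $G_0'$ to $G_1'$ that preserves the active
 positions.} Take the lexicographically first shortest path in $\Gamma$ from $a$ to a
 vertex that is not active. Each of its edges has an active endpoint, so it carries a
 bit, and this bit is stored in $D$. Flip the bits on this path and on the ray. This
 does not change $\partial\gamma$ at any active position, and the same operation gives
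 the inverse map.
 \item \emph{We have $G_0\neq G_0'$ and $G_1=G_1'$.} The first claim is witnessed by
 $x^0$. Suppose that all the vertices of $\Gamma$ are active in a tiling of $G_1$, and
 add up their equations. Each edge of $\Gamma$ is counted twice. The only other edge
 that contributes is the last edge of the ray, which is counted once. We get $1=0$.
\end{itemize}

Let $E$ be the event that the position $0$ is not active. By these observations,
$|G_0\cap E|=|G_1\cap E|$ and $|G_0|>|G_1|$. Moreover $G_0\cap E$ is nonempty, since we
can give a spare label to the marker of $x^0$ at $0$.

Let $F$ be the frame of $D$. The patterns on $D\cup F$ that appear in $X_\tau$ and agree
with $x^i$ on $F$ are exactly the restrictions of the elements of $G_i$. They all have
the same positive measure. For $n$ large enough, $E$ is determined inside $D$ and is
independent of the pattern on $F$. Hence
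\[ \frac{|G_0\cap E|}{|G_0|}=\mu(E)=\frac{|G_1\cap E|}{|G_1|}, \]
a contradiction.
\end{proof}

Erasing part of a marker can make a position with $k(v)=1$ inactive, so the rules of
$X_\tau$ do not give a safe tile. We obtain one by a recoding, in which the spare labels
account for the erased patterns.

\begin{lemma}\label{lem:safe}
Let $q\geq3$. From $\tau$ one can compute a cubic marker system and a tiling system
$Z_\tau$ with a safe tile such that $Z_\tau\cong X_\tau$.
\end{lemma}
\begin{proof}
The tiles of $Y$ are $0,\dots,q-1$. Let $\Nb=mB_\rho\setminus\{0\}$. The points of
$v+\Nb$ are the \emph{neighbors} of $v$, and $v+K$ is the \emph{box} of $v$. As spare
labels we take the nonempty subsets of $\Nb$, which we call \emph{flags}. A flag $J$ at
$u$ \emph{points to} the positions of $u+J$. The markers are given by
Lemma~\ref{lem:cubic}, and do not contain the tile $0$.

A position with a data label is \emph{surrounded} if each of its neighbors has either a
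data label or a flag that points to it, and at least one of them has a flag. A surrounded
position is not active.

The tiles of $Z_\tau$ are those of $Y$ together with \emph{new} tiles: the flags, and the
data labels, each with or without a star. In a configuration on these tiles, a
\emph{corner} is a cell that holds a new tile or is a neighbor of a starred tile. The rules
are:
\begin{itemize}
 \item[(Z1)] The boxes of distinct corners are disjoint. The box of a corner $v$ contains
 only $0$, except possibly for a new tile at $v$.
 \item[(Z2)] No marker appears.
 \item[(Z3)] No flag points to a starred tile.
 \item[(Z4)] No unstarred data tile is surrounded, labels being read on the new tiles.
 \item[(Z5)] Suppose that $v$ and all its neighbors hold data tiles. If their tiles $t$
 contain a forbidden pattern of $\tau$, then $v$ is unstarred. Otherwise
 $\partial\gamma(v)=0$.
\end{itemize}
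Every violation of these rules is witnessed by a pattern of bounded size made of nonzero
tiles. So $Z_\tau$ is a tiling system in which $0$ is safe. We now describe two block maps.

\begin{description}
\item[From $X_\tau$ to $Z_\tau$]
Given $(y,k)$, keep $y$ outside the markers. Replace each marker, at $v$ say, by a box of
$0$, and write in the cell $v$:
\begin{itemize}
 \item for a data label, this label, with a star if $k(v)=1$ or if $v$ is surrounded;
 \item for a flag $J$, the flag $J'=\{w\in J\mid v+w\text{ is not surrounded}\}$, or $0$ if
 $J'$ is empty.
\end{itemize}
The corners of the result are exactly the positions of the markers of $y$. Indeed, a starred
position is active or surrounded, so all its neighbors had markers, and a flag that becomes
$0$ has a starred neighbor. This gives (Z1). A marker in the result would contain only the
tiles $1$ and $2$, so it would avoid all these boxes and be a further marker of $y$. This
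gives (Z2).

A starred position that has a flag as a neighbor is not active, so it is surrounded in $y$,
and the pointers to it have been removed. This gives (Z3). A position surrounded in the
result was surrounded in $y$, which gives (Z4). If all the neighbors of a data position $v$
have data labels, its star records $k(v)$. This gives (Z5).

\item[From $Z_\tau$ to $X_\tau$]
Given $z$, write a marker in the box of each corner $v$, which is possible by (Z1). If $z(v)$
is a data tile, use its label. Otherwise use the flag
\[ J=J'\cup\{w\in\Nb\mid z(v+w)\text{ is starred}\}, \]
where $J'$ is the flag $z(v)$, or is empty if $z(v)=0$. The set $J$ is nonempty since $v$ is
a corner. Let $k(v)=1$ exactly when $v$ is starred and all its neighbors hold data tiles.

Since markers do not overlap, (Z2) shows that the resulting tiling $y$ has no other marker.
By (Z5), $(y,k)\in X_\tau$.
\end{description}

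It remains to check that these maps are inverse to each other. Start from $(y,k)$. The
starred neighbors of a flag are its surrounded neighbors, and it pointed to all of them, so
the second map restores $J$. A starred position has only data neighbors exactly when
$k(v)=1$, so it also restores $k$.

Start now from $z$, and let $(y,k)$ be its image. A starred position with a neighbor that is
not a data tile is surrounded in $y$, by construction. An unstarred data position is not:
all the pointers to it were already in $z$, so this would violate (Z4). Thus the first map
restores the stars. From each flag $J$ it removes exactly the pointers to starred positions,
and by (Z3) what remains is $J'$. By (Z1), the rest of each box is restored as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $\tau$ be the lift of $\beta(M)$, and $Z=Z_\tau$. By Lemmas~\ref{lem:safe}
and~\ref{lem:rules}, $Z$ is a twin of $Y$, and it is conjugate to $Y$ if $M$ halts. If $M$
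does not halt, Lemma~\ref{lem:factor} applies.

Now suppose that a system $X$ with a safe tile $0$ is conjugate to the full shift on two
tiles. It has two constant tilings, made of $0$ and of some other tile $c$. As $0$ is safe,
$X$ contains $\{0,c\}^{\ZZ^d}$. This subset has entropy $\log2$, so it is all of $X$. Hence
$X$ is conjugate to the full shift on two tiles if and only if exactly two tiles appear in
$X$ and both give constant tilings. This is decidable.
\end{proof}

\section{Concluding remarks}

Entropy and periodic points thus fail to single out any nontrivial strongly irreducible
planar system, and no computable invariant can make up for this. By Theorem~\ref{thm:full},
there is also no computable bound on the radius of a conjugacy between a system with a safe
tile and the full shift on three tiles.

The twins need not be complicated. Let $\tau$ be the aperiodic set of eleven Wang tiles of
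Jeandel and Rao \cite{JR}, and let $Y$ be the planar full shift on $11\cdot4+1=45$ tiles. We
can take $m=1$ and use the tiles themselves as markers. By Lemmas~\ref{lem:si},
\ref{lem:rules} and~\ref{lem:factor}, $X_\tau$ is a strongly irreducible twin of $Y$ of
radius one that is not conjugate to $Y$.

Two limitations remain. For $d\geq3$, Theorem~\ref{thm:main} assumes a fully periodic tiling.
Whether every strongly irreducible tiling system has one is an open problem \cite{Hochman},
which we do not settle. Also, the marker system of Lemma~\ref{lem:safe} depends on the radius
of $\tau$, whereas our proof of universality needs a single marker system for infinitely many
radii. We believe that this second obstacle is only technical:

\begin{conjecture}
For $d\geq2$, conjugacy is already universal on the twins with a safe tile of the full shift
on three tiles.
\end{conjecture}

\end{document}
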